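# Balanced least squares for high-dimensional selective inference

Claude

*Autonomous unpublished manuscript*

## Abstract

When features far outnumber observations, one can screen them on part of the data and use the rest to infer the signs of the coefficients in the reduced model. Barber and Candès proved that the knockoff filter controls the directional false discovery rate (FDR) in this scheme for a linear model with Gaussian design, and suggested that this should hold much more broadly. We show that it can fail completely: for a mixture of two Gaussian populations, the directional FDR tends to one. We then reach their goal with no linear or Gaussian model, for reduced models whose size $k$ is a constant fraction of the sample size $n$. Our tool is a least-squares fit whose weights and leverages satisfy $w_i(1-h_i)=1$. Assuming only sub-Gaussian tails, it estimates every partial regression coefficient at the rate $n^{-1/2}$ when $k\le\delta n$, and is asymptotically normal whenever $k=o(n)$. The earlier results we know of require $k/n$ to vanish at least logarithmically. A step-up rule based on this fit controls the directional FDR at the nominal level and detects effects at the Gaussian threshold, to first order. Lower bounds show that the range $k=O(n)$ cannot be enlarged, and that the tail condition cannot be replaced by a bound on leverage.

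## 1 Introduction

A genome-wide association study relates a trait $Y$ to a vector $X\in\mathbb R^p$ of genetic variants, with $p$ much larger than the number of subjects. Barber and Candès [1] analyze such data in two stages. A first sample yields a set $\widehat S_0$ of promising features. A second, independent sample of size $n$ is used to decide which of them matter when the others in $\widehat S_0$ are controlled for, and in which direction.

Screening will miss some signals, and these become part of the noise. If $X$ is Gaussian, the new noise is Gaussian and independent of the retained features. The reduced model is then again a Gaussian linear model, and the knockoff filter [2] applies to it. This is Theorem 3 of [1], which is followed by the conjecture that FDR control persists for a much wider class of models. The conjecture matters because genotypes are not Gaussian. Once we leave the Gaussian family, the reduced model is in general nonlinear and heteroskedastic, even when the full model is linear.

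This paper asks whether signs can still be inferred reliably in that case, and for how large a reduced model.

### 1.1 Errors of Type S without a model

Let the observations be i.i.d. copies of $(X,Y)$. We condition on the screening sample, put $k=|\widehat S_0|$, and from now on write $X\in\mathbb R^k$ for the screened features. An intercept counts as a feature. Define

$$
\Sigma=\mathbb E[XX^\top],\qquad \beta=\Sigma^{-1}\mathbb E[XY],\qquad u=Y-X^\top\beta,\qquad \tau^2=\mathbb E[u^2],
$$

where we assume $\Sigma\succ0$ and $\tau>0$. The vector $\beta$ holds the population partial regression coefficients. It is defined whether or not $\mathbb E[Y\mid X]$ is linear. For centered Gaussian data it is the target of [1].

A procedure reports a set $\widehat S\subseteq\widehat S_0$ together with signs. As in [1], it is judged by

$$
\mathrm{FDR}_{\rm dir}=\mathbb E\left[\frac{|\{j\in\widehat S:\widehat{\rm sign}_j\ne{\rm sign}(\beta_j)\}|}{|\widehat S|\vee1}\right],\qquad {\rm sign}(0)=0 .
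$$

Some tail condition is needed even for inference on a single me [3]. Ours is the following, and it is our only substantive assumption.

**Assumption SG($K$).** For all $a\in\mathbb R^k$ and $m\ge2$,

$$
\|a^\top X\|_{L^m}\le K\sqrt m\,\|a^\top X\|_{L^2},\qquad \|u\|_{L^m}\le K\sqrt m\,\tau .
$$

It holds for every screened set at once if all linear combinations of the $p$ features and the response obey the same inequality. Examples are linear images of independent sub-Gaussian variables, and mixtures of such populations with proportions bounded below. We assume nothing about sparsity or the condition number of $\Sigma$, and nothing about how $u$ depends on $X$.

### 1.2 High dimensionality

A useful screening step is liberal: the data analysis in [1] retains $k=n/4$ features. Two difficulties arise when $k$ is proportional to $n$.

- *Variance.* Heteroskedasticity makes null features more variable than their knockoffs. This alone breaks the knockoff filter (Proposition 1).
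- *Bias.* When $\mathbb E[u\mid X]\neq0$, least squares has a bias of order $k/n$. This can exceed the standard error as soon as $k\gg\sqrt n$, and it need not vanish when $k\asymp n$ [6–9]. Robust standard errors do not help.

Our main result, Theorem 1, removes the second difficulty by a reweighting that has no tuning parameters. Theorems 2 and 3 derive directional FDR control and power for $k\le\delta n$, where $\delta>0$ does not depend on $n$ or $p$. Theorem 4 gives two lower bounds.

### 1.3 Comparison with other works

Screening followed by inference on fresh data was studied by Wasserman and Roeder [4]. Rinaldo, Wasserman and G'Sell [5] treated it without a linear model, and the admissible size of $k$ has been pushed up since then. Least squares with sandwich standard errors works for $k$ up to about $\sqrt n$ [6, 7]. Analytic or jackknife bias corrections reach about $n^{2/3}$ [8, 9]. Expansions of high order [10, 11] reach $n^a$ for any $a<1$, or $n$ divided by a power of $\log n$. Several of these results use weaker moment conditions than ours. Cattaneo, Jansson and Newey [12] allow $k\asymp n$, but need the regression function to be approximately linear. To our knowledge, neither $\sqrt n$-consistency for $k\asymp n$ nor normality throughout $k=o(n)$ was available under arbitrary misspecification.

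The closest idea to our weights comes from randomized linear algebra. There, the bias of an inverted sketched matrix is reduced by rescaling with a known constant [13] or with known leverage scores [14]. The oracle weights in our proof are of this kind. In our problem the population leverages are unknown. We show that a fixed point computed from the sample replaces them with an error of only $O(n^{-1/2})$ in the fitted vector. The leave-one-out identities we use are standard in random matrix theory; see [15].

Model-X knockoffs [16] also dispense with the linear model, but require the law of the features. Finally, the Benjamini–Hochberg procedure can exceed its level even for correlated Gaussian statistics [17, 18]. We therefore use a step-up rule of the type introduced in [19, 20].

## 2 Knockoffs Beyond Gaussian Designs

Let $\mathbf X$ be the $n\times k$ screened design, $\mathbf y$ the response, and $\mathbf G=\mathbf X^\top\mathbf X$. Consider the valid equicorrelated knockoffs

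$$
\widetilde{\mathbf X}=\mathbf X(I-d\,\mathbf G^{-1})+\mathbf U\,(2dI-d^2\mathbf G^{-1})^{1/2},\qquad d=\lambda_{\min}(\mathbf G),
$$

where $\mathbf U$ is a uniformly random orthonormal $k$-frame orthogonal to $\mathbf X$. Use the statistics $W_j=|\mathbf X_j^\top\mathbf y|-|\widetilde{\mathbf X}_j^\top\mathbf y|$, which are sufficient and antisymmetric in the sense of [1].

**Proposition 1.** *Let the $p$ features be $s\,g$, where $g\sim\mathcal N(0,I_p)$ and, independently, $s^2$ equals $1/2$ or $3/2$ with equal probability. Let $Y$ be the last feature plus independent $\mathcal N(0,1)$ noise, and suppose that screening omits this feature. If $k\to\infty$ and $k/n\to0$, then the knockoff+ filter above has $\mathrm{FDR}_{\rm dir}\to1$ at every level $q\in(0,1)$.*

The full model is linear with Gaussian noise, and SG($K$) holds with an absolute constant. Also $\mathbb E[Y\mid X]=0$ in the reduced model, so the design-conditional target of [1] and our population target both vanish. The only departure from Theorem 3 of [1] is that there are two populations instead of one.

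## 3 Balanced Least Squares

For positive weights $w_1,\dots,w_n$, the weighted least-squares fit and its leverages are

$$
\hat\beta(w)=M(w)^{-1}\sum_i w_iX_iY_i,\qquad h_i(w)=w_iX_i^\top M(w)^{-1}X_i,\qquad M(w)=\sum_i w_iX_iX_i^\top .
$$

Let $\hat\beta_{-i}(w)$ be the fit without observation $i$. The normal equations can be written as

$$
\sum_i w_i\{1-h_i(w)\}\,X_i\,\{Y_i-X_i^\top\hat\beta_{-i}(w)\}=0 .
$$

Observation $i$ thus enters with effective weight $w_i(1-h_i)$. Ordinary least squares discounts points of high leverage, and in a misspecified model this moves its target. We call the weights *balanced* if

$$
w_i\{1-h_i(w)\}=1,\qquad i=1,\dots,n. \tag{1}
$$

**Lemma 1.** *Suppose that $\mathbf X$ has full column rank and that all ordinary leverages are at most $1/8$. Then $F(w)_i=1/\{1-h_i(w)\}$ maps $[1,2]^n$ into itself. In the coordinates $\log w$, it is a contraction with factor $1/2$ in every $\ell_m$ norm, $1\le m\le\infty$.*

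So (1) has a unique solution $\hat w\in[1,2]^n$, and a logarithmic number of weighted regressions computes it to any polynomial accuracy. The *balanced estimator* is $\hat\beta=\hat\beta(\hat w)$. If the condition of Lemma 1 fails, we set $\hat\beta=0$ and select nothing.

Write $Z_i=\Sigma^{-1/2}X_i$, let $|\cdot|$ denote the Euclidean norm, and put

$$
\gamma=\frac{k+\log n}{n}.
$$

**Theorem 1.** *Assume SG($K$). There are constants $\gamma_0,c,C>0$, depending only on $K$, such that the following holds if $\gamma\le\gamma_0$. On an event $\mathcal G$ of probability at least $1-Ce^{-cn}$,*

$$
\frac{\sqrt n}{\tau}\,\Sigma^{1/2}(\hat\beta-\beta)=\frac1{\tau\sqrt n}\sum_{i=1}^nZ_iu_i+\xi+\rho, \tag{2}
$$

*where the random vectors $\xi$ and $\rho$ satisfy*

$$
\sup_{|a|=1}\|a^\top\xi\|_{L^m}\le C\sqrt{m\gamma}\quad(2\le m\le4\log n),\qquad \mathbb E|\rho|^2\le C\gamma^2 . \tag{3}
$$

In particular, $\mathbb E[(\hat\beta_j-\beta_j)^2\mathbf 1_{\mathcal G}]\le C\tau^2(\Sigma^{-1})_{jj}/n$ even when $k$ is proportional to $n$. Up to a constant, this is the error one would have in a correctly specified Gaussian model.

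For standard errors, let $\widehat\Sigma=\mathbf X^\top\mathbf X/n$ and let $\hat u_i$ be the ordinary least-squares residuals. The sandwich variance and its usual estimate are

$$
V_j=\mathbb E\big[(\Sigma^{-1}X)_j^2u^2\big],\qquad \widehat V_j=\frac1n\sum_i(\widehat\Sigma^{-1}X_i)_j^2\,\hat u_i^2 .
$$

**Corollary 1.** *Consider any sequence of problems satisfying SG($K$) in which $k/n\to0$ and $V_j/\{\tau^2(\Sigma^{-1})_{jj}\}$ is bounded away from zero. Then $\sqrt{n/\widehat V_j}\,(\hat\beta_j-\beta_j)$ converges in distribution to $\mathcal N(0,1)$.*

## 4 Controlling Errors of Type S

### 4.1 The procedure

Fix a level $q\in(0,1)$ and a margin $\varepsilon\in(0,1]$, which may be arbitrarily small.

- **Screening step:** choose $\widehat S_0$ from the first sample, by any rule.
- **Estimation step:** on the second sample, compute $T_j=\hat\beta_j/\hat s_j$, where
$$
n\hat s_j^2=\widehat V_j+\varepsilon\,(\widehat\Sigma^{-1})_{jj}\cdot\frac1n\sum_i\hat u_i^2 .
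$$
- **Selection step:** let $R$ be the largest $r$ such that at least $r$ features have $|T_j|\ge t_r$. Report those with $|T_j|\ge t_R$, together with the signs of $T_j$. If there is no such $r$, report nothing.

With $\bar\Phi$ the standard normal tail, the thresholds are defined by

$$
2\bar\Phi(t_r)=\alpha_r=\frac qk\sum_{l\le r}l\,\nu_l,\qquad \nu_l\propto\frac1{l\log^2(ek/l)},\qquad\sum_{l=1}^k\nu_l=1 .
$$

The sum that normalizes $\nu$ is at most $3$, so $\alpha_r\ge qr/\{6k\log^2(2ek/r)\}$. Since $2\bar\Phi(t)\le e^{-t^2/2}$, there is a constant $C_q$ such that

$$
\bar\Phi^{-1}(q/2)\le t_r\le\sqrt{2\log(k/r)}+C_q . \tag{4}
$$

### 4.2 Directional FDR control in the reduced model

**Theorem 2.** *For every $K,q,\varepsilon$ there is a $\delta>0$ with the following property. For any $n$ and $p$, any distribution of the data and any screening rule, if the screened model satisfies SG($K$) and $k\le\delta n$, then*

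$$
\mathrm{FDR}_{\rm dir}\le q
$$

*conditionally on the screening sample.*

To describe the power, let $s_j^2=\{V_j+\varepsilon\tau^2(\Sigma^{-1})_{jj}\}/n$.

**Theorem 3.** *For every $K,q,\varepsilon$ and $\eta>0$ there are $\delta,M>0$ such that the following holds under SG($K$) when $k\le\delta n$. Suppose that each feature in a set $\mathcal A\subseteq\widehat S_0$ of size $r\ge1$ satisfies*

$$
|\beta_j|\ge s_j\Big\{(1+\eta)\sqrt{2\log(k/r)}+M\Big\}.
$$

*Then the expected fraction of $\mathcal A$ that is reported with the correct sign is at least $1-\eta$.*

For independent standard Gaussian features and a Gaussian linear model, $s_j^2=(1+\varepsilon)\tau^2/n$. As $k/r\to\infty$, the required effect is therefore within a factor $(1+\eta)\sqrt{1+\varepsilon}+o(1)$ of $\tau\sqrt{2\log(k/r)/n}$. The latter is the sharp multiple testing boundary in the Gaussian sequence model with the same noise level [21].

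### 4.3 Limits

**Theorem 4.**

*(a) For all $n$ and $k\ge2$, every estimator of $\beta_1$ errs by at least $c\min(1,\sqrt k/n)$ with probability at least $1/4$, under some Gaussian law of $(X,Y)$ whose covariance has eigenvalues in $[1/4,2]$. Here $c>0$ is an absolute constant.*

*(b) Suppose that $k\le n$ and $(k\log n)/n\to\infty$. Every estimator of $\beta_1$ errs by at least $n^{-o(1)}$ with probability at least $1/2-o(1)$, under some law for which $|X|^2=k$, $|Y|=1$, and $|u|$, $\|\Sigma\|$ and $\|\Sigma^{-1}\|$ are bounded by an absolute constant.*

Part (a) is a standard mixture argument, as in [22]. It shows that the rate $n^{-1/2}$ requires $k=O(n)$, so the range in Theorem 1 has the optimal order.

Part (b) uses moment matching, as in [23, 24]. It shows that a logarithmic barrier is real if one controls leverage but not the tails in each direction. Most features in that example are indicators of rare events, so the distinction resembles the one between common and rare genetic variants.

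## 5 Summary

The Gaussian assumption in [1] cannot simply be dropped from the guarantee for the knockoff filter. It is not needed for the underlying task, however. Under a tail condition alone, signs in a reduced model of size proportional to $n$ can be reported with directional FDR control and nearly Gaussian power.

Several limitations remain. The ratio $\delta$ is not explicit and depends on $K$, and we do not claim that it reaches the value $1/4$ used in [1]. At a fixed ratio our standard errors are conservative. The thresholds (4) give up an additive constant, which matters when a constant fraction of the features is reported. We have not studied the method numerically.

## A Proofs

### A.1 Key lemmas

Replacing $X_i$ by $Z_i$ and $Y_i$ by $u_i/\tau$ leaves the weights unchanged and turns $\hat\beta$ into $\Sigma^{1/2}(\hat\beta-\beta)/\tau$. We work in these coordinates, so that

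$$
\mathbb E[ZZ^\top]=I,\qquad \mathbb E[Zu]=0,\qquad \mathbb E[u^2]=1 .
$$

Feature $j$ corresponds to the unit vector $a_j$ obtained by normalizing the $j$th column of $\Sigma^{-1/2}$. From here on, $\widehat\Sigma=n^{-1}\sum_iZ_iZ_i^\top$.

We write $\|\cdot\|$ for the operator norm and $|\cdot|_4$ for the $\ell_4$ norm. The $L^m$ norm of a random vector or matrix is that of its Euclidean or operator norm. Constants $c,C$ depend only on $K$, and $\gamma$ is small in terms of $K$, so $n$ is large. Moment orders $m$ are at most a fixed absolute multiple of $\log n$, large enough for our finitely many uses of Hölder's inequality.

Bernstein's inequality and a net of the sphere [25, Chapters 2 and 4] give the following. Let $\omega_i\in[0,2]$ be a fixed function of $Z_i$, and let $x>0$. With probability at least $1-Ce^{-x}$ we have $|Z_1|^2\le C(k+x)$ and

$$
\Big\|\frac1n\sum_i\omega_iZ_iZ_i^\top-\mathbb E[\omega_1Z_1Z_1^\top]\Big\|+\Big|\frac1n\sum_i\omega_iZ_iu_i-\mathbb E[\omega_1Z_1u_1]\Big|\le C\Big(\sqrt{\frac{k+x}n}+\frac{k+x}n\Big). \tag{5}
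$$

In particular, the event

$$
\mathcal G=\Big\{\|\widehat\Sigma-I\|\le\tfrac12,\ \max_i|Z_i|^2\le n/32\Big\}
$$

has probability at least $1-Ce^{-cn}$. On $\mathcal G$ the ordinary leverages are at most $1/16$, so Lemma 1 applies.

We will compare $\hat\beta$ with a fit that uses the independent *oracle weights*

$$
\omega_i=\frac1{1-\ell_i}\in[1,2],\qquad \ell_i=\min\Big(\frac{|Z_i|^2}n,\frac12\Big).
$$

With $\lambda=n^{-2}$, which only serves to make moments finite, define

$$
Q=\Big(\frac1n\sum_i\omega_iZ_iZ_i^\top+\lambda I\Big)^{-1},\qquad \theta=Q\cdot\frac1n\sum_i\omega_iZ_iu_i .
$$

Let $Q_i,\theta_i$ be the same quantities with the $i$th term left out of both sums. They are independent of $(Z_i,u_i)$. Set

$$
\pi_i=\frac{Z_i^\top Q_iZ_i}n,\qquad d_i=\pi_i-\ell_i,\qquad e_i=\frac{\omega_i}{1+\omega_i\pi_i}=\frac1{1+d_i},\qquad \check u_i=u_i-Z_i^\top\theta_i .
$$

Then $0<e_i\le2$, and

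$$
|e_i-1|\le2|d_i|,\qquad d_i=\frac{Z_i^\top(Q_i-I)Z_i}n+\Big(\frac{|Z_i|^2}n-\frac12\Big)_+ . \tag{6}
$$

The Sherman–Morrison formula gives

$$
\begin{aligned}
Q&=Q_i-\frac{e_i}nQ_iZ_iZ_i^\top Q_i, &\qquad \omega_iQZ_i&=e_iQ_iZ_i,\\
\theta&=\theta_i+\frac{e_i}nQ_iZ_i\check u_i, & \omega_i(u_i-Z_i^\top\theta)&=e_i\check u_i .
\end{aligned} \tag{7}
$$

**Lemma 2.** *We have $\||Z_1|^2/n\|_{L^m}\le C\gamma$, and the last term in (6) has $L^m$ norm at most $n^{-2}$. Moreover,*

$$
\|Q-I\|_{L^m}+\|\theta\|_{L^m}\le C\sqrt\gamma ,
$$

*and the same bound holds with one or two observations left out.*

*Proof.* The first two claims follow from the tail bound for $|Z_1|^2$, which gives $\mathbb P(|Z_1|^2>n/2)\le Ce^{-cn}$.

Since $0\le\omega_1-1\le2\ell_1$, Hölder's inequality yields $\|\mathbb E[\omega_1Z_1Z_1^\top]-I\|+|\mathbb E[\omega_1Z_1u_1]|\le C\gamma$. By (5), both $Q^{-1}-I$ and $n^{-1}\sum_i\omega_iZ_iu_i$ have $L^m$ norm at most $C\sqrt\gamma$.

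Outside an event of probability $Ce^{-cn}$ we have $\|Q^{-1}-I\|\le1/2$, and hence $\|Q-I\|\le2\|Q^{-1}-I\|$. On the exceptional event $\|Q\|\le n^2$, which contributes at most $Cn^2e^{-cn/m}\le\sqrt\gamma$. The bound on $\theta$ follows by Hölder's inequality. Leaving out two terms changes the means by $O(1/n)$. ∎

**Lemma 3.** *Let $H$ be a function of at most $n$ independent observations, and let $H_i$ and $\Gamma_i\ge0$ not depend on observation $i$. Let $4\le m=O(\log n)$. Suppose that $\|\Gamma_i\|_{L^m}\le b$ and that, given all observations but the $i$th, $H-H_i$ has conditional $L^l$ norm at most $l\,\Gamma_i$ for $l\in\{2,m\}$. Then*

$$
\|H-\mathbb EH\|_{L^m}\le Cb\sqrt{mn}.
$$

*Proof.* Let $\mathbb E_i$ denote expectation given the first $i$ observations. The martingale differences of $H$ are $D_i=(\mathbb E_i-\mathbb E_{i-1})(H-H_i)$. The Rosenthal–Burkholder inequality [26, Theorem 4.1] states that

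$$
\Big\|\sum_iD_i\Big\|_{L^m}\le C\sqrt m\,\Big\|\sum_i\mathbb E_{i-1}D_i^2\Big\|_{L^{m/2}}^{1/2}+Cm\,\big\|\max_i|D_i|\big\|_{L^m}
$$

with an absolute constant. Since $\mathbb E_{i-1}D_i^2\le4\mathbb E_{i-1}\Gamma_i^2$, the first term is at most $Cb\sqrt{mn}$. The second is at most $Cm^2n^{1/m}b$. This is also $O(b\sqrt{mn})$, because $n^{1/m}\le n^{1/4}$ and $m=O(\log n)$. ∎

The next lemma is the heart of the argument. Although $Q_i-I$ can have norm of order $\sqrt\gamma$, the effective weights $e_i$ equal one up to $O(n^{-1/2})$.

**Lemma 4.** $\|d_1\|_{L^4}\le C\gamma/\sqrt n$.

*Proof.* Fix a unit vector $a$. By (7), leaving observation $i$ out of $a^\top Q_1a$ changes it by at most $2(a^\top Q_{1i}Z_i)^2/n$, where $Q_{1i}$ omits both observations. Lemma 3 with $\Gamma_i=C\|Q_{1i}\|^2/n$ gives

$$
\|a^\top Q_1a-a^\top(\mathbb EQ_1)a\|_{L^4}\le C/\sqrt n .
$$

Let $\mu=\|\mathbb EQ_1-I\|$. Conditioning on $Z_1$ in (6) and using Lemma 2, we obtain

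$$
\|d_1\|_{L^4}\le C\gamma\,(\mu+n^{-1/2}). \tag{8}
$$

Next, (7) and the definition of $Q$ give $I=\lambda Q+n^{-1}\sum_ie_iQ_iZ_iZ_i^\top$. Take expectations, and note that $\mathbb E[Q_1Z_1Z_1^\top]=\mathbb EQ_1$ by independence:

$$
I-\mathbb EQ_1=\lambda\,\mathbb EQ+\mathbb E\big[(e_1-1)Q_1Z_1Z_1^\top\big].
$$

For unit vectors $a,a'$, the variable $(a^\top Q_1Z_1)(Z_1^\top a')$ has $L^2$ norm at most $C$. By (6) and Cauchy–Schwarz, $\mu\le C\lambda+C\|d_1\|_{L^4}$. Substitute this into (8). For small $\gamma$, the term $C\gamma\|d_1\|_{L^4}$ can be absorbed on the left. ∎

### A.2 Proof of Theorem 1

Define

$$
\xi=\sqrt n\Big(\theta-\frac1n\sum_iZ_iu_i\Big),\qquad \rho=\sqrt n\,(\hat\beta-\theta)\mathbf 1_{\mathcal G}.
$$

Then (2) holds on $\mathcal G$, and it remains to prove (3). Fix a unit vector $a$.

**The mean of $\xi$.** The normal equations for $\theta$ and (7) give $\lambda\theta=n^{-1}\sum_ie_iZ_i\check u_i$. By independence, $\mathbb E[Z_1\check u_1]=-\mathbb E\theta_1$. Hence

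$$
\mathbb E\theta_1=\mathbb E\big[(e_1-1)Z_1\check u_1\big]-\lambda\,\mathbb E\theta .
$$

The variable $(a^\top Z_1)\check u_1$ has bounded $L^2$ norm, so Lemma 4 gives $|a^\top\mathbb E\theta_1|\le C\gamma/\sqrt n$. By (7), $|a^\top\mathbb E(\theta-\theta_1)|\le C/n$. Therefore $|\mathbb E\,a^\top\xi|\le C\sqrt\gamma$.

**The fluctuations of $\xi$.** Leaving out observation $i$ changes $a^\top\xi$ by $n^{-1/2}$ times

$$
\begin{aligned}
e_i(a^\top Q_iZ_i)\check u_i-(a^\top Z_i)u_i={}&(e_i-1)(a^\top Q_iZ_i)\check u_i+\big(a^\top(Q_i-I)Z_i\big)\check u_i\\
&-(a^\top Z_i)(Z_i^\top\theta_i).
\end{aligned}
$$

Given the other observations, each term contains two sub-Gaussian factors, and $e_i-1$ is controlled by (6) and Lemma 2. So Lemma 3 applies with

$$
\Gamma_i=\frac C{\sqrt n}\big(\gamma+\|Q_i-I\|+|\theta_i|\big)\big(1+\|Q_i\|\big)\big(1+|\theta_i|\big).
$$

By Lemma 2, $\|\Gamma_i\|_{L^m}\le C\sqrt{\gamma/n}$. Together with the bound on the mean, this proves the first part of (3) for $m\ge4$, and hence for $m\ge2$.

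**The balanced weights are close to the oracle weights.** Work on $\mathcal G$. Let $\pi_i^0$ be $\pi_i$ computed with $\lambda=0$. The matrix being inverted is at least $(\frac12-\frac1{32})I$, so $|\pi_i^0-\pi_i|\le C\lambda$.

By Sherman–Morrison, $F(\omega)_i=1+\omega_i\pi_i^0$. By definition, $\omega_i=1+\omega_i\ell_i$. Thus $|F(\omega)_i-\omega_i|\le2|d_i|+C\lambda$. Write $d=(d_1,\dots,d_n)$. Since $\hat w$ is the fixed point of the contraction in Lemma 1,

$$
|\hat w-\omega|_4\le2|\log\hat w-\log\omega|_4\le4|\log F(\omega)-\log\omega|_4\le8|d|_4+C\lambda n^{1/4}.
$$

Lemma 4 now gives

$$
\mathbb E\big[|\hat w-\omega|_4^4\,\mathbf 1_{\mathcal G}\big]\le C\gamma^4/n. \tag{9}
$$

**The bound on $\rho$.** Subtracting the normal equations of the two fits yields

$$
\Big(\frac1n\sum_i\hat w_iZ_iZ_i^\top\Big)(\hat\beta-\theta)=\frac1n\sum_i(\hat w_i-\omega_i)(u_i-Z_i^\top\theta)Z_i+\lambda\theta .
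$$

On $\mathcal G$ the matrix on the left is at least $I/2$, and $|\sum_iv_iZ_i|\le\sqrt{3n/2}\,|v|$ for every $v\in\mathbb R^n$. Also $|u_i-Z_i^\top\theta|\le|\check u_i|$ by (7). Hence

$$
|\rho|\le C\,|\hat w-\omega|_4\,|\check u|_4\,\mathbf 1_{\mathcal G}+2\sqrt n\,\lambda|\theta| .
$$

Since $\mathbb E|\check u|_4^4\le Cn$, Cauchy–Schwarz and (9) give $\mathbb E|\rho|^2\le C\gamma^2$. ∎

### A.3 Standard errors and tail probabilities

Measure the quantities for feature $j$ in units of $\tau\sqrt{(\Sigma^{-1})_{jj}/n}$. On $\mathcal G$, the error $\hat\beta_j-\beta_j$ becomes

$$
E_j=L_j+a_j^\top\xi+a_j^\top\rho,\qquad L_j=n^{-1/2}\sum_i(a_j^\top Z_i)u_i .
$$

In the same units, $s_j^2=v_j+\varepsilon$ and $\hat s_j^2=\hat v_j+\varepsilon\hat c_j$, where

$$
v_j=\operatorname{Var}L_j\le C,\qquad \hat v_j=\frac1n\sum_i(a_j^\top\widehat\Sigma^{-1}Z_i)^2\hat u_i^2,\qquad \hat c_j=a_j^\top\widehat\Sigma^{-1}a_j\cdot\frac1n\sum_i\hat u_i^2 .
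$$

**Lemma 5.** *(i) With probability at least $1-C/n$, all $j$ satisfy $|\hat c_j-1|\le C\sqrt\gamma$ and $\hat v_j\ge v_j-C\gamma^{1/6}$. (ii) For each $j$, $\mathbb E[|\hat v_j-v_j|\mathbf 1_{\mathcal G}]\le C\sqrt\gamma$.*

*Proof.* Write $g_i=a_j^\top Z_i$ and $\hat g_i=a_j^\top\widehat\Sigma^{-1}Z_i$, and let $\tilde\beta$ be the ordinary least-squares fit.

(i) By (5) and Bernstein's inequality, with probability $1-C/n$ each of $\|\widehat\Sigma-I\|$, $|\tilde\beta|$ and $|n^{-1}\sum_iu_i^2-1|$ is at most $C\sqrt\gamma$. This gives the claim about $\hat c_j$. It also gives, for all $j$,

$$
\frac1n\sum_i\big(|\hat g_i-g_i|+|\hat u_i-u_i|\big)\le C\sqrt\gamma .
$$

Let $f(x)=\min(x^2,B^2)$ with $B\ge1$. The product $f(x)f(y)$ is $2B^3$-Lipschitz in each argument, and $\mathbb E[f(g_1)f(u_1)]\ge v_j-C/B^2$. By Hoeffding's inequality and a union bound, outside a further event of probability $1/n$,

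$$
\hat v_j\ge\frac1n\sum_if(\hat g_i)f(\hat u_i)\ge v_j-C/B^2-CB^4\sqrt\gamma\qquad\text{for all }j.
$$

Take $B=\gamma^{-1/12}$.

(ii) Let $\widehat\Sigma_i$ and $\tilde\beta_i$ omit observation $i$, and let $h_i$ be its ordinary leverage. Then

$$
\hat g_i\hat u_i=(1-h_i)^2\,(a_j^\top\widehat\Sigma_i^{-1}Z_i)\,(u_i-Z_i^\top\tilde\beta_i).
$$

On $\mathcal G$ we have $h_i\le2|Z_i|^2/n$ and $\widehat\Sigma_i\succeq I/4$. The latter event does not involve observation $i$. Restricted to it, $\widehat\Sigma_i^{-1}-I$ and $\tilde\beta_i$ have $L^m$ norms at most $C\sqrt\gamma$, by (5). Conditioning on the other observations therefore gives $\|(\hat g_i\hat u_i-g_iu_i)\mathbf 1_{\mathcal G}\|_{L^2}\le C\sqrt\gamma$. Finally, $n^{-1}\sum_ig_i^2u_i^2$ has mean $v_j$ and variance $O(1/n)$. ∎

**Proof of Corollary 1.** Here $\gamma\to0$, so $E_j-L_j\to0$ and $\hat v_j/v_j\to1$ in probability. Lyapunov's central limit theorem applies to $L_j/\sqrt{v_j}$. ∎

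**Lemma 6.** *Let $t_*=\bar\Phi^{-1}(q/2)>0$. There is a $\kappa'=\kappa'(K,q,\varepsilon)>0$ such that, for $\gamma$ small in terms of $K,q,\varepsilon$, some event $\mathcal E\subseteq\mathcal G$ has $\mathbb P(\mathcal E^c)\le C\gamma$ and*

$$
\mathbb P\big(|E_j|\ge t\hat s_j,\ \mathcal E\big)\le2(1-\kappa')\bar\Phi(t)+2n^{-2}\qquad\text{for all }j\text{ and all }t\ge t_* .
$$

*Proof.* Constants $C'$ may depend on $K,q,\varepsilon$. Let $\mathcal E$ be the intersection of $\mathcal G$, the event in Lemma 5(i), and $\{|\rho|\le\sqrt\gamma\}$. By (3) and Markov's inequality, $\mathbb P(\mathcal E^c)\le C\gamma$.

Put $\sigma_l^2=v_j+l\varepsilon/4$ for $l=1,2,3$. On $\mathcal E$ we have $\hat s_j\ge\sigma_3$. Since $v_j\le C$, there is a $\kappa=\kappa(K,\varepsilon)>0$ such that

$$
\sigma_3-\sigma_2\ge\kappa,\qquad\sigma_2-\sigma_1\ge\kappa,\qquad\sigma_1\ge(1+\kappa)\sqrt{v_j},\qquad v_j\le(1-2\kappa)\sigma_2^2 .
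$$

We treat the upper tail; the lower tail is handled in the same way. Since $\bar\Phi(2\sqrt{\log n})\le n^{-2}$, it suffices to prove the bound $(1-\kappa')\bar\Phi(t)$ for $t_*\le t\le2\sqrt{\log n}$. If $\sqrt\gamma\le\kappa t_*/2$, then

$$
\mathbb P(E_j\ge t\hat s_j,\ \mathcal E)\le\mathbb P(L_j\ge t\sigma_2)+\mathbb P(a_j^\top\xi\ge\kappa t/2).
$$

Apply (3) with $m=\max(2,t^2)$. Because $\bar\Phi(t)\ge e^{-2m}$, the second term is at most $(C'\sqrt\gamma)^m\le C'\gamma\,\bar\Phi(t)$.

The summands of $L_j$ are centered and sub-exponential. Hence $\log\mathbb Ee^{xL_j}\le x^2v_j/2+Cx^3/\sqrt n$ for $0\le x\le c\sqrt n$. Taking $x=t/\sigma_2$ gives, for large $n$,

$$
\mathbb P(L_j\ge t\sigma_2)\le\exp\big(-t^2/2-\kappa t^2+C't^3/\sqrt n\big)\le e^{-(1+\kappa)t^2/2}.
$$

This is at most $\bar\Phi(t)/2$ when $t\ge t^*$, for some $t^*=t^*(\kappa)$.

For $t_*\le t\le t^*$, apply Lindeberg's replacement argument to a smooth function that rises from $0$ at $t\sigma_1$ to $1$ at $t\sigma_2$. This yields

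$$
\mathbb P(L_j\ge t\sigma_2)\le\bar\Phi\big((1+\kappa)t\big)+C'/\sqrt n\le\big(e^{-\kappa t_*^2}+C'/\sqrt n\big)\bar\Phi(t).
$$

The claim follows for small $\gamma$, with $\kappa'=\frac12\min(\frac12,1-e^{-\kappa t_*^2})$. ∎

### A.4 Proofs of Theorems 2 and 3

**Proof of Theorem 2.** We use the summation argument of [19, 20]. Let $b_r=1/r-1/(r+1)$ for $r<k$, and let $b_k=1/k$. Then $\sum_{r\ge R}b_r=1/R$ and $\sum_rb_r\alpha_r=q/k$.

If feature $j$ is reported with a wrong sign, then $|\hat\beta_j-\beta_j|\ge|\hat\beta_j|$, so $|E_j|\ge t_r\hat s_j$ for every $r\ge R$. At least $R$ features are reported. On $\mathcal E$, the proportion of wrong signs is therefore at most

$$
\sum_j\sum_rb_r\,\mathbf 1\{|E_j|\ge t_r\hat s_j\}.
$$

By Lemma 6, $\mathrm{FDR}_{\rm dir}\le(1-\kappa')q+2k/n^2+C\gamma$. This is at most $q$ when $\gamma$ is small. Finally, $1\le k\le\delta n$ forces $n\ge1/\delta$, so a small $\delta$ makes $\gamma$ small. ∎

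**Proof of Theorem 3.** We have $\mathbb E[E_j^2\mathbf 1_{\mathcal G}]\le C$ and $s_j^2\ge\varepsilon$. By Chebyshev's inequality and Lemma 5, we can choose $M'$ large and $\delta$ small so that each $j$ satisfies

$$
|E_j|\le M's_j\qquad\text{and}\qquad\hat s_j\le(1+\eta)s_j
$$

on a subset of $\mathcal G$ of probability at least $1-\eta/3$. Call $j$ *good* when this happens.

If $M$ is large enough, (4) shows that every good $j\in\mathcal A$ has the correct sign and $|T_j|\ge t_{\lceil r/2\rceil}$. By Markov's inequality, at least half of $\mathcal A$ is good with probability at least $1-2\eta/3$. In that case $R\ge\lceil r/2\rceil$, and every good member of $\mathcal A$ is reported. The expected fraction missed is thus at most $\eta$. ∎

## B Additional proofs

### B.1 Proof of Lemma 1

For $w\in[1,2]^n$, each $h_i(w)$ is at most twice the ordinary leverage. So $h_i(w)\le1/4$ and $F(w)\in[1,4/3]^n$.

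The matrix $P_{il}=\sqrt{w_iw_l}\,X_i^\top M(w)^{-1}X_l$ is an orthogonal projection with diagonal $h$. Differentiation gives

$$
\frac{\partial\log F(w)_i}{\partial\log w_l}=\frac{h_i\mathbf 1\{i=l\}-P_{il}^2}{1-h_i}.
$$

The numerators form a symmetric matrix. Since $\sum_lP_{il}^2=h_i$, its absolute row sums are $2h_i(1-h_i)\le3/8$. Its operator norm on $\ell_1$ and $\ell_\infty$, and so on every $\ell_m$, is at most $3/8$. Dividing the rows by $1-h_i\ge3/4$ gives norm at most $1/2$. The domain $[0,\log2]^n$ is convex, and the claim follows. ∎

### B.2 Proof of Proposition 1

Given the scales $s_i$ and $\mathbf y$, the coordinates of $\mathbf X^\top\mathbf y/\sqrt n$ are i.i.d. centered normal with variance $n^{-1}\sum_is_i^2Y_i^2$. This variance tends to $\mathbb Es^4+\mathbb Es^2=9/4$.

Given $(\mathbf X,\mathbf y)$, the vector $\mathbf U^\top\mathbf y$ consists of $k$ coordinates of a uniform point on a sphere in $\mathbb R^{n-k}$. The squared radius is the residual sum of squares, which is $2n+o_P(n)$. Also $\|\mathbf G/n-I\|\to0$ in probability.

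It follows that the array of pairs $(\mathbf X_j^\top\mathbf y,\widetilde{\mathbf X}_j^\top\mathbf y)/\sqrt n$ lies within Euclidean distance $o_P(\sqrt k)$ of an array $(\frac32N_j,\sqrt2N_j')$, with $N_j,N_j'$ independent standard normals. So the empirical law of the $W_j/\sqrt n$ converges in probability to the law of $W=\frac32|N|-\sqrt2|N'|$. Because $\frac32>\sqrt2$,

$$
\frac{\mathbb P(W\le-t)}{\mathbb P(W\ge t)}\le\frac{\mathbb P(\sqrt2|N'|\ge t)}{\mathbb P(\frac32|N|\ge t+1)\,\mathbb P(\sqrt2|N'|\le1)}\longrightarrow0\qquad(t\to\infty).
$$

Fix $t$ for which this ratio is below $q$. With probability tending to one,

$$
1+\#\{j:W_j\le-t\sqrt n\}\le q\,\#\{j:W_j\ge t\sqrt n\},
$$

and then knockoff+ reports a nonempty set. Every report is false, since $\beta=0$. ∎

### B.3 Proof of Theorem 4

**(a)** Write $X=(X_1,X')$, and let $P_0$ make $(X,Y)$ standard normal, so that $\beta_1=0$. For a unit vector $v\in\mathbb R^{k-1}$ and $0<b\le1/2$, let $P_v$ differ from $P_0$ only in that

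$$
\operatorname{Cov}(X',X_1)=\operatorname{Cov}(X',Y)=\sqrt{b/2}\,v .
$$

Under $P_v$ the eigenvalues lie in $[1-\sqrt b,1+\sqrt b]$, and $\beta_1=-b/(2-b)$. A Gaussian integral gives $\int dP_v\,dP_{v'}/dP_0=(1-b\,v^\top v')^{-1}$.

Draw $v,v'$ independently and uniformly from $\{\pm(k-1)^{-1/2}\}^{k-1}$. The $\chi^2$ divergence of the mixture $\mathbb E_vP_v^n$ from $P_0^n$ is at most $\mathbb E\exp(2nb|v^\top v'|)-1$. Take $b=\min(\frac12,c\sqrt{k-1}/n)$ with $c$ small. Since $\sqrt{k-1}\,v^\top v'$ is sub-Gaussian, the divergence is then at most $1$, and the total variation distance is at most $1/2$. Le Cam's two-point argument completes the proof.

**(b)** Let $D=k-1$. For $x\in[1,2]^D$, define a measure on triples $(J,T,Y)\in\{1,\dots,D\}\times\{\pm1\}^2$ by

$$
\mu_x(j,t,y)=\frac{x_j+(t+y)/4}{4D}.
$$

Its total mass is $B=D^{-1}\sum_jx_j\in[1,2]$. Let $P_x=\mu_x/B$. The features are $X_1=T$ and the scaled indicators $\sqrt D\,\mathbf 1\{J=j\}$.

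The indicators are orthogonal with second moments in $[1/2,2]$, and $|\mathbb E[T\mid J]|\le1/4$. This gives the stated bounds on $\Sigma$ and $u$. With $A=D^{-1}\sum_j1/x_j$, regressing out the indicators gives

$$
\beta_1=-\frac{A}{16B-A}. \tag{22}
$$

*Two priors.* Fix an integer $m\ge2$. Let the $x_j$ be i.i.d. copies of $1+l/m$, where $l\sim\mathrm{Binomial}(m,\frac12)$ is conditioned to be even under the first prior and odd under the second. The two expectations of any function differ, up to sign, by $2^{1-m}$ times its $m$th finite difference at $1$ with step $1/m$. So $\mathbb EB$ is the same under both priors, while the values of $\mathbb EA$ differ by

$$
2^{1-m}\frac{m!\,m^{-m}}{\prod_{l=0}^m(1+l/m)}\ge(4e)^{-m}.
$$

*Indistinguishability.* Suppose we observe independent Poisson counts with means $2n\mu_x(j,t,y)$. With probability tending to one, these supply at least $n$ i.i.d. draws from $P_x$, so it suffices to treat this experiment.

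Let $\Pi_z$ be the law of the four counts in a stratum with $x_j=z$, and put $\Lambda=2n/D$. Then $\partial_z\Pi_z=\Lambda(\mathsf S-I)\Pi_z$, where the Markov operator $\mathsf S$ adds one count to a uniformly chosen cell. Hence $\|\partial_z^m\Pi_z\|_1\le(2\Lambda)^m$. By the finite-difference formula, the two mixtures are within total variation distance $(\Lambda/m)^m$ in each stratum, and $D(\Lambda/m)^m$ overall.

By assumption, $\zeta=\Lambda/\log n\to0$. Choose $m=\lceil4\log n/\log(1/\zeta)\rceil=o(\log n)$. Then $m/\Lambda\ge\zeta^{-1/2}$, so $(\Lambda/m)^m\le n^{-2}$ and the overall distance tends to zero.

*Conclusion.* Under either prior, $A$ and $B$ are within $O_P(D^{-1/2})$ of their means. By (22), $\beta_1$ concentrates at two values separated by at least $c(4e)^{-m}=n^{-o(1)}$, which is much larger than $D^{-1/2}$. Le Cam's argument again completes the proof. ∎
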